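# One curve suffices: a short proof of Rojas's bound for computing complex dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rojas gave a deterministic algorithm for the dimension of a complex algebraic set, with cost controlled by the volume of a Newton polytope. We give a short, elementary proof of a stronger bound. The algorithm expands a single curve in a power series and compares the ranks of two matrices. It uses no resultants and never solves a polynomial system.

## 1. The result

Let $f_1,\dots,f_m\in\mathbb C[x_1,\dots,x_n]$ be nonzero polynomials with $k\ge1$ monomial terms in total. Let $Z\subseteq\mathbb C^n$ be their zero set, with the convention $\dim\emptyset=-1$. Let $A$ consist of $0,e_1,\dots,e_n$ and all exponent vectors of the $f_i$. Put
$$Q=\operatorname{conv}A,\qquad V=n!\operatorname{vol}(Q).$$
We count arithmetic operations and equality tests in $\mathbb C$, as in the Blum–Shub–Smale model.

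The main theorem of Rojas [R, Theorem 2] says that $\dim Z$ can be computed deterministically in
$$O\big(n^4kM_F^{2.376}V^5+nk\log(m+n)\big)\tag{1}$$
operations. Here $M_F$ is the order of a toric resultant matrix. It is bounded by the largest number $M$ of lattice points in a translate of $(n+1)Q$. We prove the following.

**Theorem.** *There is a deterministic algorithm that computes $\dim Z$ in $O(n^4kV^5)$ operations.*

This is (1) without the factor $M_F^{2.376}$, whose exponential growth in $n$ Rojas calls the remaining bottleneck. With schoolbook polynomial and matrix arithmetic our algorithm takes $O(n^4kV^6)$ operations. Even that implies (1) in terms of $M$, since averaging over translates gives $M\ge (n+1)^nV/n!\ge 2^nV$.

### Previous work

Rojas's proof rests on four substantial tools:

- toric resultant matrices;
- a toric version of Canny's generalized characteristic polynomial;
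- rational univariate representations;
- Koiran's theorem on explicit generic sequences [Ko].

Chistov [C] and Koiran [Ko] gave earlier deterministic algorithms, with bounds in terms of degrees rather than $V$.

Randomized algorithms are due to Giusti and Heintz [GH] and to Lecerf [L]. Lecerf uses the Kronecker solver, for which Durvye and Lecerf [DL] give a streamlined proof. The closest recent result is by Herrero, Jeronimo and Sabia [HJS]. For rational coefficients, they compute the whole equidimensional decomposition probabilistically, at a cost polynomial in $n$ and $V$, using polyhedral deformations and geometric resolutions. In the bit model, Andrews, Garg and Schost [AGS] use resultants to place the dimension problem in the counting hierarchy.

### What is new

I have not seen the bound of the Theorem stated before. Some deterministic bound polynomial in $n,k,V$ could presumably be obtained by combining [L] or [HJS] with the Witness Theorem of [BCSS]. The main contribution here is a proof that needs none of these results. It has three steps.

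1. One explicit irreducible curve through a general point passes through a given isolated zero. This follows from the minimum modulus principle (§2).
2. On that curve, the Nullstellensatz is Bézout's identity for two univariate polynomials. This gives a rank criterion for the dimension (§3).
3. A pigeonhole argument replaces the general point by $k+2$ explicit points (§4).

Beyond this we use only textbook facts: the dimension theory of varieties, basic properties of degree including Bézout's theorem, and the inverse function, open mapping and Sard theorems. Fast arithmetic is used only to lower $V^6$ to $V^5$.

Several ingredients are classical. The curve is the Newton trajectory of Branin [B] and Smale [S]. Recovering a curve from one power series branch by linear algebra is familiar from Kaltofen's work on factoring [Ka]. Generic slices and generic linear combinations are standard [GH]. Lemma 4 is a version of the witness theorems of [BCSS, Ko], proved by the Siegel-type counting that Strassen used in [St].

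Like (1), the Theorem concerns arithmetic operations. It makes no claim about bit complexity.

## 2. The Newton curve

Let $G:\mathbb C^n\to\mathbb C^n$ be a polynomial map. Call $p$ *regular* if $G(p)\ne0$ and $\det DG(p)\neq0$. For regular $p$, the inverse function theorem shows that
$$G^{-1}\big(\mathbb C\cdot G(p)\big)$$
is a smooth curve near $p$. Let $\Gamma_p$ be its unique irreducible component through $p$.

**Lemma 1.** *If $\zeta$ is an isolated zero of $G$, then $\zeta\in\Gamma_p$ for every regular $p$ sufficiently close to $\zeta$.*

*Proof.* We imitate Argand's proof of the fundamental theorem of algebra. Take a closed ball $\mathcal B$ centred at $\zeta$ that contains no other zero of $G$. Let $p\in\mathcal B$ be regular, with $\|G(p)\|<\min_{\partial\mathcal B}\|G\|$.

On $\Gamma_p$ we have $G(x)=\lambda(x)G(p)$, where $\lambda$ is a nonconstant polynomial function. Since $\lambda(p)=1$ and $|\lambda|>1$ on $\Gamma_p\cap\partial\mathcal B$, the minimum of $|\lambda|$ on $\Gamma_p\cap\mathcal B$ is attained in the interior of $\mathcal B$.

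A nonconstant polynomial function on an irreducible curve is an open map, by the open mapping theorem on the normalization. So the minimum is $0$. Thus $\Gamma_p\cap\mathcal B$ contains a zero of $G$, which must be $\zeta$. ∎

Let $L$ be the linear span of the monomials $x^a$, $a\in A$. It contains the $f_i$ and all polynomials of degree at most one. The next lemma is the usual Hilbert function argument for Kushnirenko's bound.

**Lemma 2.** *Let the curve $\Gamma$ be an irreducible component of the common zero set of some elements of $L$.*

*(a) For $u,g\in L$, the Zariski closure of $(u,g)(\Gamma)\subseteq\mathbb C^2$ has degree at most $V$.*

*(b) If a polynomial of degree at most $e$ in elements of $L$ vanishes on $\Gamma$ to order greater than $eV$ at a smooth point, then it vanishes on all of $\Gamma$.*

*Proof.* The map $\varphi(x)=(x^a)_{a\in A}$ embeds $\mathbb C^n$ as a closed subvariety $X\subset\mathbb C^A$, because the $x_i$ are among its coordinates. Polynomials of degree at most $e$ on $X$ pull back to combinations of monomials with exponents in $eQ$. So the Hilbert function of $X$ is at most
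$$\#(eQ\cap\mathbb Z^n)=Ve^n/n!+O(e^{n-1}),$$
and hence $\deg X\le V$.

Elements of $L$ are linear forms in $\varphi$. Therefore $\varphi(\Gamma)$ is a component of a linear section of $X$, and it has degree at most $V$ by Bézout's inequality. Now (a) holds because linear maps do not increase degree. Part (b) is Bézout's theorem for $\varphi(\Gamma)$ and a hypersurface of degree at most $e$. ∎

## 3. A rank criterion for the dimension

Fix $d\in\{0,\dots,n-1\}$ and a parameter vector
$$c=(\alpha_1,\beta_1,\dots,\alpha_{n-1},\beta_{n-1};\ \gamma_1,\dots,\gamma_n,\gamma_0;\ p_1,\dots,p_n;\ \theta)\in\mathbb C^{4n}.$$
Write $\ell_t=\sum_{j=1}^n t^jx_j$. Append $d$ hyperplanes to the system and take linear combinations:
$$(h_1,\dots,h_{m+d})=(f_1,\dots,f_m,\ \ell_{\alpha_1}-\beta_1,\dots,\ell_{\alpha_d}-\beta_d),$$
$$g_i=\sum_{j=1}^{m+d}\gamma_i^{\,j}h_j\quad(0\le i\le n),\qquad G=(g_1,\dots,g_n),\qquad u=\ell_\theta .$$
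The polynomials $g_i$ and $u$ lie in $L$.

Put $J=DG(p)$ and $\Delta=\det J$. If $\Delta\ne0$, let $x(s)\in\mathbb C[[s]]^n$ be the unique solution of
$$G(x(s))=(1+\Delta^2s)\,G(p),\qquad x(0)=p.\tag{2}$$
If $\Delta=0$, put $x(s)=p$. The factor $\Delta^2$ serves only to clear denominators in §5.

Let $P=3V^2+1$. Substitute $x(s)$ into the polynomials
$$u^ig_0^{\,j},\quad u^ig_1^{\,j}\qquad(0\le i\le 2V,\ \ 1\le j\le V),\tag{3}$$
and reduce modulo $s^P$. Let $N_d(c)$ be the matrix whose columns are the resulting coefficient vectors. Let $N_d^+(c)$ be the same matrix with one more column, that of the constant series $1$.

Let $w\in\mathbb C^k$ be the vector of coefficients of the $f_i$. Call $c$ *generic* if its coordinates are algebraically independent over $\mathbb Q(w)$.

**Proposition 3.** *Suppose $d\ge\dim Z$. Then there is a generic $c$ such that*
$$\operatorname{rank}N_d^+(c)>\operatorname{rank}N_d(c)\iff d=\dim Z.$$

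*Proof.* Choose the coordinates of $c$ in the order listed. At each stage, let $K\subset\mathbb C$ be the algebraic closure of the field generated by $w$ and the coordinates already chosen. The next coordinate $t$ may be any number outside the countable field $K$. It then satisfies
$$\textstyle\sum_j t^jv_j\ne0\quad\text{for every nonzero vector $v$ over $K$.}\tag{$*$}$$
Recall that the components of an algebraic set defined over $K$ are defined over $K$, and that their $K$-points are Zariski dense.

*Slicing.* Let $Y$ be the zero set of the $h_j$. It is obtained from $Z$ by cutting with $d$ hyperplanes $\ell_\alpha=\beta$ in turn.

At each cut, every positive-dimensional component contains two distinct $K$-points, so $\ell_\alpha$ is nonconstant on it by $(*)$. The values that $\ell_\alpha$ omits there form a finite set, algebraic over $K(\alpha)$, so $\beta$ is attained. The cut therefore lowers the dimension of that component by exactly one. It also misses all isolated points.

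Hence $Y$ is finite, and it is nonempty exactly when $d=\dim Z$.

*Combining.* By $(*)$, each $g_i$ is nonzero at every $K$-point outside $Y$, where $K$ is the field at the time $\gamma_i$ is chosen. So for $1\le i\le n$, the polynomial $g_i$ vanishes identically on no positive-dimensional component of $\{g_1=\dots=g_{i-1}=0\}$. Thus $G^{-1}(0)$ is finite. In the same way, $g_0$ vanishes at no point of $G^{-1}(0)\setminus Y$, so
$$G^{-1}(0)\cap\{g_0=0\}=Y.\tag{4}$$
Also, $g_0$ and $g_1$ are nonzero polynomials, so $g_0(p)g_1(p)\neq0$.

*The degenerate case.* Suppose $\det DG$ vanishes identically. Then $G$ is not dominant, so its nonempty fibres are infinite. Hence $G^{-1}(0)$ and $Y$ are empty, and $d>\dim Z$. The column $g_0(x(s))=g_0(p)$ is a nonzero constant series, so the two ranks agree, as required.

From now on $\det DG\not\equiv0$. Then $p$ is regular, and $x(s)$ is a local parametrization of $\Gamma=\Gamma_p$ at $p$. The curve $\Gamma$ is a component of the zero set of
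$$g_1(p)g_i-g_i(p)g_1\in L\qquad(2\le i\le n),$$
so Lemma 2 applies. Moreover, $g_1=0$ implies $G=0$ on $\Gamma$.

*The case $d=\dim Z$.* Take $\zeta\in Y$. It is an isolated zero of $G$. The permitted choices of $p$ are dense in $\mathbb C^n$, so by Lemma 1 we can choose $p$ with $\zeta\in\Gamma$.

Suppose the ranks agree. Then some linear combination $\psi$ of the polynomials (3) satisfies $\psi(x(s))\equiv1\pmod{s^P}$. Now $1-\psi$ has degree at most $3V$ in $u,g_0,g_1$, and $P>3V\cdot V$. Lemma 2(b) gives $\psi=1$ on $\Gamma$. But every polynomial in (3) vanishes at $\zeta$, a contradiction.

*The case $d>\dim Z$.* The sets $S_i=\Gamma\cap\{g_i=0\}$, for $i=0,1$, are finite because $g_i(p)\ne0$. They are disjoint by (4), since $Y=\emptyset$.

By $(*)$, the linear form $u$ is injective on $S_0\cup S_1$ and vanishes at none of the finitely many points at infinity of $\Gamma$. The second property makes $u:\Gamma\to\mathbb C$ proper. Therefore $(u,g_i)(\Gamma)$ is a *closed* plane curve. By Lemma 2(a), it has an equation $R_i=0$ of degree at most $V$.

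The roots of $R_i(U,0)$ are then exactly the elements of $u(S_i)$. So $R_0(U,0)$ and $R_1(U,0)$ are nonzero and coprime. Choose polynomials $b_0,b_1$ of degree at most $V$ with
$$b_0(U)R_0(U,0)+b_1(U)R_1(U,0)=1.$$
Since $R_i(u,g_i)=0$ on $\Gamma$, we obtain
$$1=\sum_{i=0,1}b_i(u)\big(R_i(u,0)-R_i(u,g_i)\big)\quad\text{on }\Gamma.$$
The right side is a linear combination of the polynomials (3). So the ranks agree. ∎

## 4. Explicit substitutes for a generic point

For a polynomial $\Psi$ with integer coefficients, let the *norm* $\|\Psi\|$ be the sum of the absolute values of its coefficients. Define its *size* to be $\max(1,\deg\Psi,\log_2\|\Psi\|)$.

Given $k,r\ge1$, put $q=k+2$ and let $B\ge3q$ be a power of two. Define
$$\delta=B^r,\qquad E=\delta^{3q},\qquad t_j=2^{E^j},\qquad c^{(j)}=\big(t_j,t_j^B,\dots,t_j^{B^{r-1}}\big)\quad(0\le j<q).$$
Since $t_{j+1}=t_j^E$, repeated squaring computes all these points in $O(k^2r\log B)$ operations.

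**Lemma 4.** *Let $\Psi\in\mathbb Z[W_1,\dots,W_k,c_1,\dots,c_r]$ have size less than $B$, and let $w\in\mathbb C^k$. If $\Psi(w,\cdot)$ is not the zero polynomial, then $\Psi(w,c^{(j)})\ne0$ for some $j$.*

*Proof.* Put $\Phi(W,t)=\Psi(W,t,t^B,\dots,t^{B^{r-1}})$. It has size at most $\delta$, and $\Phi(w,t)\ne0$ by the uniqueness of base-$B$ expansions.

Suppose every $t_j$ is a root of $\Phi(w,t)$, and let $D\geq1$ be the degree of this polynomial. Delete from $\Phi$ the terms of $t$-degree above $D$. This does not change $\Phi(w,t)$, and it leaves
$$\Phi=\kappa(W)t^D-\Phi_1(W,t),\qquad \deg_t\Phi_1<D,\qquad\kappa(w)\ne0.$$

We reduce powers of $t$ modulo $\Phi$ without dividing. Let $\sigma_0=1$. Given $\sigma_e=\tau(W)t^{D-1}+\sigma'$ with $\deg_t\sigma'<D-1$, set $\sigma_{e+1}=\tau\Phi_1+\kappa t\sigma'$. Then $\sigma_e\equiv(\kappa t)^e\pmod\Phi$.

Each step adds at most $\delta$ to the $W$-degree and multiplies the norm by at most $2^\delta$. So for $0\le e<E$, the polynomial $\rho_e=\kappa^{E-e}\sigma_e$ satisfies
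$$\deg_t\rho_e<\delta,\qquad\deg_W\rho_e\le\delta E,\qquad\|\rho_e\|\le2^{\delta E},\qquad\rho_e(w,t_j)=\kappa(w)^Et_j^{\,e}.$$

For an integer $0\le z<E^q$ with base-$E$ digits $z_0,\dots,z_{q-1}$, put
$$\Pi_z=\prod_{j=0}^{q-1}\rho_{z_j}(W,T_j)\in\mathbb Z[W,T_0,\dots,T_{q-1}].$$
Its value at $(w,t_0,\dots,t_{q-1})$ is $\kappa(w)^{qE}\,2^z$. By the uniqueness of binary expansions, the $2^{E^q}$ subset sums of the $\Pi_z$ are distinct polynomials.

However, all these sums are supported on one set of at most $(2q\delta E)^k\delta^q$ monomials. Each coefficient is an integer of absolute value at most $E^q2^{q\delta E}$, so it takes at most $2^{3q\delta E}$ values. Taking logarithms and using $3q\le\delta$ gives
$$E^q\le3q\delta E\,(2q\delta E)^k\,\delta^q\le(\delta^2E)^{q-1}\delta^q<\delta^{3q}E^{q-1}=E^q,$$
a contradiction. ∎

## 5. Proof of the Theorem

Put $\nu=n+V$, and note that $2\le\nu\le2nV$.

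### Preprocessing

Every $a\in A$ has coordinates $a_i\le V$. Indeed, $a_i$ is the normalized volume of the simplex in $Q$ with vertices $0$, $a$ and the $e_j$ for $j\ne i$.

To compute $V$, triangulate $Q$ by starting from the standard simplex and inserting the other points of $A$ one at a time. A point outside the current hull is joined to the boundary facets visible from it. Any other point subdivides the simplices that contain it. Each insertion increases the number of simplices, and each simplex has normalized volume at least $1$. So there are fewer than $V$ insertions, and $|A|\le\nu$.

An insertion requires the boundary facets, which are found by comparing pairs of simplices. It also requires the signs of the new point's barycentric coordinates in each simplex. By Cramer's rule these coordinates are quotients of integer determinants of absolute value at most $V$, so each sign is found with $O(V)$ equality tests. Altogether, listing $A$ and computing $V$ costs $O(kn\nu+n^3V^3)$.

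Next, replace the $f_i$ by a maximal linearly independent subfamily, keeping $A$ and $V$ unchanged. Gaussian elimination does this in $O(k\nu^2)$ operations. The set $Z$ is unchanged, $k$ does not increase, and now
$$m\le\nu,\qquad k\le\nu^2.$$

### The minors are integer polynomials of bounded size

Regard the coefficients of the $f_i$ as indeterminates $W$, and regard $c$ as indeterminate too. Taylor expansion gives
$$G(p+\Delta y)=G(p)+\Delta Jy+\Delta^2H(y),$$
where $H\in\mathbb Z[W,c,y]^n$ has only terms of degree at least two in $y$. Starting from $y=0$, the iteration
$$y\mapsto\operatorname{adj}(J)\big(sG(p)-H(y)\big)$$
fixes at least one more coefficient in $s$ at each step. Its limit $y(s)$ satisfies $Jy=\Delta(sG(p)-H(y))$, so $p+\Delta y(s)$ solves (2).

Thus $x(s)=p+\Delta y(s)$ under every specialization, including those with $\Delta=0$. In particular, the entries of $N_d^+$ are polynomials in $\mathbb Z[W,c]$.

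Substituting polynomials of size at most $\eta'$ into one of size at most $\eta$ gives size at most $2\eta\eta'$. Extracting a coefficient does not increase size. The polynomials $g_i$, $u$, $\Delta$, the entries of $\operatorname{adj}J$ and $H$, and the determinant polynomials of order at most $P$ all have size $\nu^{O(1)}$.

Each minor of $N_d^+$ is obtained from these by coefficient extraction and $P+O(1)$ rounds of substitution. So it has size $\nu^{O(V^2)}$. For a suitable absolute integer constant $C$, the number
$$B=2^{C\nu V^2}$$
therefore exceeds both $3(k+2)$ and the size of every minor.

### The algorithm

1. Preprocess as above.
2. Compute the points $c^{(0)},\dots,c^{(k+1)}$ of §4, with $r=4n$ and this $B$.
3. Output the largest $d\in\{0,\dots,n-1\}$ such that
$$\max_j\operatorname{rank}N_d^+(c^{(j)})>\max_j\operatorname{rank}N_d(c^{(j)}).\tag{5}$$
If there is no such $d$, output $-1$.

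### Correctness

Fix $W=w$. A minor is then a polynomial in $c$ over $\mathbb Q(w)$, so it vanishes at a generic $c$ exactly when it vanishes identically. By Lemma 4, this happens exactly when it vanishes at every $c^{(j)}$.

Hence the two sides of (5) equal the ranks of $N_d^+(c)$ and $N_d(c)$ at *every* generic $c$. By Proposition 3, (5) fails for $d>\dim Z$ and holds for $d=\dim Z$. Since $\dim Z\le n-1$, the output is $\dim Z$.

### Cost

Step 1 is within the claimed bound. Step 2 costs
$$O(k^2n\nu V^2)=O(kn\nu^3V^2)=O(n^4kV^5).$$
Step 3 treats $n(k+2)$ pairs $(d,j)$. It suffices to show that each pair costs $O(n^3V^5)$.

*Setup.* Forming $u$, the $g_i$, $J$, $\Delta$ and, if $\Delta\neq0$, the inverse $J^{-1}$ costs $O(n\nu^2)=O(n^3V^2)$.

*The series.* All monomials $x^a$, $a\in A$, can be formed with $O(nV)$ multiplications. First form the powers $x_i^e$ for $e\le V$, and then the fewer than $V$ nonlinear monomials.

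Suppose $\Delta\ne0$, and write $x(s)=\sum_e\xi_es^e$. For $e\ge1$, the coefficient of $s^e$ in $G(x(s))$ is $J\xi_e$ plus a term that depends only on $\xi_0,\dots,\xi_{e-1}$. If the lower coefficients of all intermediate products are stored, evaluating this coefficient costs $O(nVP+n\nu)$.

Evaluate it with $\xi_e=0$, solve (2) for $\xi_e$, and evaluate again to update the stored products. Doing this for all $e<P$ costs $O(nVP^2+n\nu P)=O(n^2V^5)$. It also yields $u$, $g_0$ and $g_1$ along $x(s)$, modulo $s^P$.

*The ranks.* The columns (3) require $O(V^2)$ products modulo $s^P$. We then need the ranks of two matrices with $O(V^2)$ rows and columns. Schoolbook methods take $O(V^6)$ operations, which gives the bound $O(n^4kV^6)$ mentioned in §1.

For the sharper bound we use two standard facts [BCS, Chapters 2, 15 and 16]. Polynomials of degree at most $e$ can be multiplied in $O(e^{3/2})$ operations. The rank of an $e\times e$ matrix can be computed deterministically in $O(e^{5/2})$ operations, by the same fast matrix multiplication that underlies (1). With $e=O(V^2)$, the products and the ranks cost $O(V^5)$.

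The total is $O(n^4kV^5)$. ∎

## References

- **[AGS]** R. Andrews, A. Garg, É. Schost, *Hilbert's Nullstellensatz is in the counting hierarchy*, FOCS 2026; arXiv:2602.17904.
- **[B]** F. H. Branin, *Widely convergent method for finding multiple solutions of simultaneous nonlinear equations*, IBM J. Res. Develop. 16 (1972).
- **[BCS]** P. Bürgisser, M. Clausen, M. A. Shokrollahi, *Algebraic Complexity Theory*, Springer, 1997.
- **[BCSS]** L. Blum, F. Cucker, M. Shub, S. Smale, *Complexity and Real Computation*, Springer, 1998.
- **[C]** A. L. Chistov, *Polynomial-time computation of the dimension of algebraic varieties in zero-characteristic*, J. Symbolic Comput. 22 (1996).
- **[DL]** C. Durvye, G. Lecerf, *A concise proof of the Kronecker polynomial system solver from scratch*, Expo. Math. 26 (2008).
- **[GH]** M. Giusti, J. Heintz, *La détermination des points isolés et de la dimension d'une variété algébrique peut se faire en temps polynomial*, in Computational Algebraic Geometry and Commutative Algebra (Cortona, 1991), Cambridge Univ. Press, 1993.
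- **[HJS]** M. I. Herrero, G. Jeronimo, J. Sabia, *Sparse systems and algorithmic equidimensional decomposition*, arXiv:2505.08097.
- **[Ka]** E. Kaltofen, *Polynomial-time reductions from multivariate to bi- and univariate integral polynomial factorization*, SIAM J. Comput. 14 (1985).
- **[Ko]** P. Koiran, *Randomized and deterministic algorithms for the dimension of algebraic varieties*, FOCS 1997.
- **[L]** G. Lecerf, *Computing an equidimensional decomposition of an algebraic variety by means of geometric resolutions*, ISSAC 2000.
- **[R]** J. M. Rojas, *Algebraic geometry over four rings and the frontier to tractability*, Contemp. Math. 270 (2000); arXiv:math/0005204. See also *Computing complex dimension faster and deterministically*, arXiv:math/0005028.
- **[S]** S. Smale, *A convergent process of price adjustment and global Newton methods*, J. Math. Econom. 3 (1976).
- **[St]** V. Strassen, *Polynomials with rational coefficients which are hard to compute*, SIAM J. Comput. 3 (1974).
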